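# Decays of neutral mesons into two and four neutrinos in the Standard Model and with R-parity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays of neutral pseudoscalar mesons into neutrinos alone, in the Standard Model (SM) and in the R-parity violating MSSM with arbitrary complex $\lambda'$ couplings. Four-neutrino final states dominate these decays, and only a quark-model calculation of them has been available. We show that the $K_{L,S}\to\nu\bar\nu\nu\bar\nu$ amplitude vanishes at lowest order in large-$N_c$ chiral perturbation theory. At the next order it is fixed, with no free parameter, by the chiral anomaly and by $F_K-F_\pi$, and we obtain the widths in closed form. The SM branching fractions are $5\times10^{-26}$ for $K_L$ and $6\times10^{-28}$ for $K_S$, about $5000$ and $1000$ times below the values in the literature. We derive sharp bounds on these widths in terms of $K\to\pi\nu\bar\nu$. Exchange of squarks of either one chirality can raise them by at most factors of $11$ and $1.8$. We also bound the enhancements of $B_s\to\nu\bar\nu$ and $B_d\to\nu\bar\nu$ by about $7$ and $430$, and compute the $\phi$-pole and logarithmic parts of $B\to4\nu$.

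## 1 INTRODUCTION

Flavour changing neutral currents (FCNC) with neutrinos in the final state are strongly suppressed in the SM and are governed by short distances. This makes them sensitive to New Physics. The same couplings produce the semileptonic decays $M\to X\nu\bar\nu$ and the decays of a neutral meson $M$ into neutrinos alone. The latter are the irreducible background in searches for invisible meson decays [1].

Mir, Tahir, Mahmood and Dong [2] used semileptonic limits to predict $M\to\nu\bar\nu$ with R-parity violation. They reported enhancements over the SM of $10$ for $K_{L,S}$, $10^2$ for $B_s$ and $10^4$ for $B_d$, and of $10^2$ for $K^0\to\pi^0\nu\bar\nu$. Bhattacharya, Grant and Petrov [3] later pointed out that $M\to4\nu$ escapes helicity suppression and dominates the invisible width. They computed it in the SM with a heavy-quark wave function, which they also applied to kaons. We know of no other calculation of these modes. Gao [4] estimated $\pi^0,\eta,\eta'\to4\nu$ from the anomaly by dimensional analysis. Gorbunov and Mitrofanov [5] treated $K^+\to\ell^+\nu\nu\bar\nu$ at lowest chiral order.

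In the MSSM without R-parity [6], these decays are affected by the superpotential term

$$W=\lambda'_{ijk}L_iQ_jD^c_k. \tag{1}$$

We allow arbitrary complex $\lambda'_{ijk}$, so that the neutrino pair may conserve or violate lepton flavour. As in [2], we work to first order in the four-fermion coefficients generated by squark exchange, and we neglect left–right squark mixing. Such mixing gives $\Delta L=2$ scalar operators, which can produce much larger invisible rates [7] and lie outside our bounds.

The invisible decays then fall into two classes:

1. $M\to\nu\bar\nu$, with an amplitude proportional to the neutrino masses;
2. $M\to4\nu$, in which a virtual $Z$ supplies the second pair.

Our main result is Eq. (15), which gives the second class for kaons with any lepton flavour structure and either quark chirality. It leads to the bounds (16)–(19). Section 3 treats $B$ mesons, and Section 4 gives the numerical results.

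## 2 $s\to d\,\nu_\alpha\bar\nu_\beta$

For a $3\times3$ matrix $C$, write $j^\mu[C]=C_{\alpha\beta}\,\bar\nu_\alpha\gamma^\mu P_L\nu_\beta$ and $j^\mu=j^\mu[1]$. The effective Lagrangian is

$$
\begin{aligned}
\mathcal L=-2\sqrt2G_F\Big\{&\tfrac14 j\cdot j+j^\mu\sum_q\bar q\gamma_\mu(g_L^qP_L+g_R^qP_R)q\\
&+\big(j^\mu[C_L]\,\bar s\gamma_\mu P_Ld+j^\mu[C_R]\,\bar s\gamma_\mu P_Rd+{\rm h.c.}\big)\Big\}.
\end{aligned}\tag{2}
$$

All down-type quarks have $g_L=-\frac12+\frac13s_W^2$ and $g_R=\frac13s_W^2$. Including squark exchange [8],

$$
(C_L)_{\alpha\beta}=\ell\,\delta_{\alpha\beta}-\sum_k\frac{\lambda'^*_{\alpha2k}\lambda'_{\beta1k}}{4\sqrt2G_Fm^2_{\tilde d_{Rk}}},\qquad
(C_R)_{\alpha\beta}=\sum_k\frac{\lambda'^*_{\alpha k1}\lambda'_{\beta k2}}{4\sqrt2G_Fm^2_{\tilde d_{Lk}}}. \tag{3}
$$

The SM term is $\ell=\frac{\alpha}{2\pi s_W^2}(V_{ts}^*V_{td}X_t+V_{cs}^*V_{cd}X_c)$, with $X_c$ averaged over lepton flavours. Each sum in (3) contains three arbitrary rank-one matrices, so it can equal any complex matrix. Reference [2] kept the diagonal of $C_R$.

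We write $\|C\|^2={\rm tr}\,C^\dagger C$ and use the Hermitian matrices ${\rm Re}\,C=(C+C^\dagger)/2$ and ${\rm Im}\,C=(C-C^\dagger)/2i$. Define

$$V=C_L+C_R,\qquad A=C_L-C_R,\qquad X={\rm Re}\,V,\qquad Y={\rm Im}\,V.$$

**Semileptonic decays.** Set $b_X=\|X\|^2$, $b_Y=\|Y\|^2$ and $b=b_X+b_Y$. The known rates [9, 10] are

$$
{\rm Br}(K^+\to\pi^+\nu\bar\nu)=\kappa_+b,\qquad {\rm Br}(K_L\to\pi^0\nu\bar\nu)=\kappa_Lb_Y. \tag{4}
$$

In our normalization the constants of [9] become $\kappa_+=1.786$ and $\kappa_L=7.73$. Indirect CP violation is neglected throughout.

**Two-neutrino decays.** Consider a meson of mass $M$ and decay constant $f$, with $f_K=\sqrt2F_K$. In the neutrino mass basis its amplitude is $\sqrt2G_Ff A_{ij}\,\bar u(m_iP_L-m_jP_R)v$. For Majorana neutrinos one adds $\sqrt2G_FfA_{ji}\,\bar u(m_jP_L-m_iP_R)v$ and halves the sum over $i,j$ (compare [11]). With $m={\rm diag}(m_i)$, the width is

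$$
\Gamma_2(A)=\frac{G_F^2f^2M}{8\pi}\times
\begin{cases}\|mA\|^2+\|Am\|^2&\text{(Dirac)},\\[2pt]
\frac12\|mA+A^Tm\|^2+\frac12\|Am+mA^T\|^2&\text{(Majorana)}.\end{cases}\tag{5}
$$

In both cases $\sqrt{\Gamma_2}$ obeys the triangle inequality. Using $\|mA\|,\|Am\|\le m_{\max}\|A\|$ gives

$$
\frac{\Gamma_2(A)}{\Gamma_2(1)}\le\frac{m_{\max}^2}{\sum_i m_i^2}\,\|A\|^2\le\|A\|^2. \tag{6}
$$

The first inequality is saturated by the projector on the heaviest neutrino.

The $K_L$ and $K_S$ widths are $2\Gamma_2({\rm Re}\,A)$ and $2\Gamma_2({\rm Im}\,A)$. If only $\tilde d_R$ is exchanged, $A=V$. If only $\tilde d_L$ is exchanged, $A=2\ell-V$. In either case the ratios $\mathcal E$ to the SM widths satisfy

$$
\mathcal E(K_L)\le\Big(2+\frac{\sqrt{b_X}}{|{\rm Re}\,\ell|}\Big)^2,\qquad
\mathcal E(K_S)\le\Big(2+\frac{\sqrt{b_Y}}{|{\rm Im}\,\ell|}\Big)^2. \tag{7}
$$

**The four-neutrino amplitude.** Neutrino masses can now be dropped. We use chiral perturbation theory in the joint expansion $p^2\sim m_q\sim1/N_c\sim\delta$ [12], where loops first appear at order $\delta^2$. Through order $\delta$ we need the tree graphs built from three ingredients:

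- the lowest-order Lagrangian, with kinetic term $\frac14F^2\langle u_\mu u^\mu\rangle$;
- the terms with couplings $L_2,L_3,L_5,L_8,L_9,L_{10},\Lambda_1,\Lambda_2$;
- the Wess–Zumino–Witten (WZW) action [13].

Here $\langle\cdot\rangle$ is the quark flavour trace, $U=e^{i\sqrt2\Phi/F}$, and

$$
u_\mu=2a_\mu-\frac{\sqrt2}{F}\big(\partial_\mu\Phi-i[v_\mu,\Phi]\big)+O(\Phi^2).
$$

The neutral kaon field is $\Phi_{23}=K^0=(K_L+iK_S)/\sqrt2$.

The sources are read from (2) in the form $\bar q\gamma^\mu(v_\mu+\gamma_5a_\mu)q$. Their $(3,2)$ entries are

$$v_F=-\sqrt2G_F\,j[V],\qquad a_F=\sqrt2G_F\,j[A].$$

The $Z$ sources are diagonal. On the $(d,s)$ block they are multiples of the identity:

$$v_Z=\sqrt2G_F\big(\tfrac12-\tfrac23s_W^2\big)j,\qquad a_Z=-\tfrac1{\sqrt2}G_F\,j.$$

We need the terms with one kaon, one flavour changing source and one $Z$ source. They are found in four steps.

*(a) Pole graphs vanish.* Any graph that is not a single vertex contains a transition $a_\mu\partial^\mu\Phi$. This includes the graphs in which the kaon turns into a neutrino pair and one neutrino radiates a second pair. The transition is proportional to $\partial_\mu j^\mu[C]$ for some $C$. The first line of (2) is invariant under $U(3)$ rotations of the neutrinos. Every $j[C]$ is therefore conserved at this order, and these graphs sum to zero.

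*(b) The lowest order vanishes.* Its only vertex of the required type is $i\sqrt2F\langle a^\mu[v_\mu,\Phi]\rangle$. This trace is totally antisymmetric in its three factors. It is zero because the $Z$ source commutes with the other two.

The $L_9$ and $L_{10}$ vertices have the same commutator form and also vanish. The $L_2$ and $L_3$ terms contain at least four fields. The $L_8$ and $\Lambda_2$ terms contain no vector or axial source, and the $\Lambda_1$ term contains no kaon.

*(c) The $L_5$ term survives.* It is $L_5\langle u_\mu u^\mu\chi_+\rangle$, with $\chi_+=4B_0\,{\rm diag}(m_u,m_d,m_s)+O(\Phi^2)$. The commutator $[v,\Phi]$ contains $v_FK^0\,{\rm diag}(0,-1,1)$, and the quark masses spoil the cancellation between its two entries:

$$
\mathcal L_5=16\sqrt2\,i\,\frac{B_0L_5}{F}(m_s-m_d)\,K^0\,v_F\cdot a_Z
=4\sqrt2\,i\,(F_K-F_\pi)\,K^0\,v_F\cdot a_Z. \tag{8}
$$

We used $B_0(m_s-m_d)=m_K^2-m_\pi^2$ and $F_K-F_\pi=4L_5(m_K^2-m_\pi^2)/F$, both in the isospin limit.

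*(d) The anomaly survives.* Up to an overall sign, the part of the WZW action that is linear in $\Phi$ and quadratic in the sources is [13]

$$
\frac{3\sqrt2}{8\pi^2F}\,\epsilon^{\mu\nu\rho\sigma}\Big\langle\Phi\Big(\partial_\mu v_\nu\,\partial_\rho v_\sigma+\tfrac13\,\partial_\mu a_\nu\,\partial_\rho a_\sigma\Big)\Big\rangle. \tag{9}
$$

This normalization gives the usual $\pi^0\to\gamma\gamma$ amplitude $e^2/4\pi^2F$. The two orderings of the sources contribute equally. The combination $v_Fv_Z+\frac13a_Fa_Z$ equals $-\frac43G_F^2\,j[N]\,j$, where

$$
N=c_W^2C_L+\rho\,C_R=\tfrac12C_L+\rho V,\qquad \rho=\tfrac12-s_W^2. \tag{10}
$$

Adding (8), (9) and their conjugates gives the complete interaction at order $\delta$:

$$
\begin{aligned}
\mathcal L_{4\nu}={}&-g_c\,\big(K_L\,j^\mu[Y]+K_S\,j^\mu[X]\big)\,j_\mu\\
&-g_a\,\epsilon^{\mu\nu\rho\sigma}\big(K_L\,\partial_\mu j_\nu[{\rm Re}\,N]-K_S\,\partial_\mu j_\nu[{\rm Im}\,N]\big)\,\partial_\rho j_\sigma,
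\end{aligned}\tag{11}
$$

$$
g_c=8G_F^2(F_K-F_\pi),\qquad g_a=\frac{2G_F^2}{\pi^2F_\pi}.
$$

We call these the contact term and the anomalous term.

**The four-neutrino width.** Label the final state $\nu(1)\bar\nu(2)\nu(3)\bar\nu(4)$. Let $k=p_1+p_2$, $q=p_3+p_4$, $s_{ij}=(p_i+p_j)^2$ and $J^\mu_{ij}=\langle i|\gamma^\mu|j]$. The two terms of (11) produce the structures

$$
S=J_{12}\cdot J_{34}=2\langle13\rangle[42],
$$

$$
E=\epsilon^{\mu\nu\rho\sigma}k_\mu J_{12\,\nu}\,q_\rho J_{34\,\sigma}
=\pm i\big(\langle13\rangle^2[12][34]-\langle12\rangle\langle34\rangle[24]^2\big).
$$

The last form is the difference of the two chiral traces of $\not k\not J_{12}\not q\not J_{34}$.

Let a prime denote the exchange $2\leftrightarrow4$. Then $S'=-S$, and the Schouten identity gives

$$
E-E'=\mp i\,\langle13\rangle[24]\,(s_{13}-s_{24}). \tag{12}
$$

Since $S$ is odd under the exchange, it overlaps only with $E-E'$. The overlap is proportional to $\int s_{13}s_{24}(s_{13}-s_{24})$, which vanishes by symmetry. The contact and anomalous terms therefore do not interfere, whatever the flavour structure.

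For any division into two pairs, with squared masses $xm_K^2$ and $ym_K^2$, the phase space after integration over angles is

$$
d\Phi_4=\frac{m_K^4}{2^{11}\pi^5}\,\lambda^{1/2}\,dx\,dy,\qquad\lambda=(1-x-y)^2-4xy.
$$

Substitute $x=u(1-w)$ and $y=w(1-u)$, and put $t=1-u-w$. The domain becomes the triangle $u,w,t\ge0$, with

$$\lambda^{1/2}=t,\qquad dx\,dy=t\,du\,dw,\qquad xy=uw(u+t)(w+t),\qquad x-y=u-w.$$

The formula $\int u^iw^jt^l\,du\,dw=i!\,j!\,l!/(i+j+l+2)!$ now gives

$$
\begin{aligned}
\int xy\,\lambda^{1/2}&=\frac{8+24+24}{8!}=\frac1{720},\\
\int xy\,\lambda^{3/2}&=\frac{96+480+720}{10!}=\frac1{2800},\\
\int xy\,(x-y)^2\lambda^{1/2}&=\frac{48+144+96}{10!}=\frac1{12600}.
\end{aligned}\tag{13}
$$

For $|S|^2=4s_{13}s_{24}$ and for (12), we use the pairs $(13)$ and $(24)$. For $E$ we use the pairs $(12)$ and $(34)$. The angular average of $J^\mu_{12}J^{\nu*}_{12}$ is $\frac23(k^\mu k^\nu-k^2g^{\mu\nu})$, so $|E|^2$ averages to $\frac29m_K^8\,xy\lambda$. Hence

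$$
\int d\Phi_4|S|^2=\frac{m_K^8}{2^{11}\pi^5\cdot180},\qquad
\int d\Phi_4|E|^2=\int d\Phi_4|E-E'|^2=\frac{m_K^{12}}{2^{11}\pi^5\cdot12600}. \tag{14}
$$

Each term of (11) can be evaluated in the neutrino basis that diagonalizes its own Hermitian matrix $H$, with eigenvalues $h_\alpha$. For two different flavours, the amplitudes are $g_c(h_\alpha+h_\beta)S$ and $g_a(h_\alpha+h_\beta)E$. For equal flavours they are $4g_ch_\alpha S$ and $2g_ah_\alpha(E-E')$, and the rate carries a symmetry factor $\frac14$.

Since $\sum_{\alpha<\beta}(h_\alpha+h_\beta)^2={\rm tr}H^2+({\rm tr}H)^2$, the flavour sums are

$$Q_c(H)=5\,{\rm tr}H^2+({\rm tr}H)^2,\qquad Q_a(H)=2\,{\rm tr}H^2+({\rm tr}H)^2.$$

Dividing by $2m_K$ gives the main result:

$$
\boxed{\begin{aligned}
\Gamma_L\equiv\Gamma(K_L\to4\nu)&=\Gamma_c\,Q_c(Y)+\Gamma_a\,Q_a({\rm Re}\,N),\\
\Gamma_S\equiv\Gamma(K_S\to4\nu)&=\Gamma_c\,Q_c(X)+\Gamma_a\,Q_a({\rm Im}\,N),
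\end{aligned}}\tag{15}
$$

$$
\Gamma_c=\frac{G_F^4(F_K-F_\pi)^2m_K^7}{11520\,\pi^5},\qquad
\Gamma_a=\frac{G_F^4\,m_K^{11}}{12902400\,\pi^9F_\pi^2}.
$$

**Bounds from the semileptonic decays.** The contact term involves the same matrices as (4). Because $0\le({\rm tr}H)^2\le3\,{\rm tr}H^2$, arbitrary $C_L$ and $C_R$ obey

$$
\Gamma_L\ge5\Gamma_cb_Y,\qquad\Gamma_S\ge5\Gamma_cb_X. \tag{16}
$$

Equality holds for traceless $V$ and $N=0$. If both squark chiralities contribute, $N$ is independent of $V$, and (4) gives no upper bound. If only one contributes, $N$ is determined by $V$.

For $\tilde d_R$ exchange alone, which includes the SM, $N=c_W^2V$. Then

$$
5\Gamma_cb_Y+2c_W^4\Gamma_ab_X\le\Gamma_L\le8\Gamma_cb_Y+5c_W^4\Gamma_ab_X. \tag{17}
$$

The lower end is reached by traceless $V$ and the upper end by $V\propto1$.

For $\tilde d_L$ exchange alone, $N=\frac12\ell+\rho V$. The bound $Q_a(H)\le5\|H\|^2$ and the triangle inequality give

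$$
\Gamma_L\le8\Gamma_cb_Y+5\Gamma_a\Big(\tfrac{\sqrt3}{2}|{\rm Re}\,\ell|+\rho\sqrt{b_X}\Big)^2. \tag{18}
$$

Equality holds for $V\propto1$ with $X$ of the same sign as ${\rm Re}\,\ell$.

At fixed $b$, the right side of (18) is a concave quadratic in $\sqrt{b_X}$, since numerically $8\Gamma_c>5\rho^2\Gamma_a$. Its maximum is

$$
\Gamma_L\le8\Gamma_c\,b+\frac{15}{4}\,\frac{\Gamma_a({\rm Re}\,\ell)^2}{1-5\rho^2\Gamma_a/8\Gamma_c}. \tag{19}
$$

The maximum lies at $\sqrt{b_X}\simeq0.03|{\rm Re}\,\ell|$, inside the allowed range, so it is attained. Equation (19) also covers (17), because $5c_W^4\Gamma_a<8\Gamma_c$. The bounds on $\Gamma_S$ follow from (17)–(19) by $b_X\leftrightarrow b_Y$ and ${\rm Re}\,\ell\to{\rm Im}\,\ell$.

## 3 $b\to d(s)\,\nu_\alpha\bar\nu_\beta$

Equations (2) and (3) apply with the quark indices changed and $\ell=\alpha V_{tq}^*V_{tb}X_t/2\pi s_W^2$, where $q=d,s$.

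**Semileptonic decays.** Let $r_h$ be the ratio of ${\rm Br}(B\to h\nu\bar\nu)$ to its SM value. Then [14]

$$
r_{K,\pi}=\frac{\|V\|^2}{3|\ell|^2},\qquad r_{K^*}=\frac{\eta\|A\|^2+(1-\eta)\|V\|^2}{3|\ell|^2}. \tag{20}
$$

Here $\eta=(2+\kappa_\eta)/4\simeq0.83$ in terms of the form-factor ratio $\kappa_\eta$ of [14].

**Two-neutrino decays.** Combining (6) with (20) gives

$$
\mathcal E(B_s)\le\frac{3r_{K^*}}{\eta},\qquad\mathcal E(B_d)\le\big(2+\sqrt{3r_\pi}\big)^2. \tag{21}
$$

The first bound holds for arbitrary $C_L$ and $C_R$. The second, like (7), holds for either single squark chirality.

**Four-neutrino decays.** The chiral expansion does not apply here, but two parts of the rate can be computed.

The first comes from the regions where one $\nu\bar\nu$ pair has the mass of the narrow $\phi$ meson. These regions overlap only at relative order $\Gamma_\phi/m_\phi$. To that accuracy,

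$$
{\rm Br}(B_s\to4\nu)\ge{\rm Br}(B_s\to\phi\nu\bar\nu)\,{\rm Br}(\phi\to\nu\bar\nu). \tag{22}
$$

The second comes from the region where the $Z$ pair has $s_0\ll q^2\ll m_B^2$, with $s_0\sim m_B\Lambda_{\rm QCD}$. The leading graph is emission from the light quark, as in [3], and the spectator momentum can be neglected in the propagator. The $C_L$ amplitude is then, up to a phase,

$$
\frac{2G_F^2f_B\,g_L(C_L)_{\alpha\beta}}{q^2}\;{\rm Tr}\big[\not J_{34}\not q\not J_{12}P_L\not p_B\big].
$$

Replace the currents by unit polarization vectors. As $q^2\to0$, the trace has modulus $2(m_B^2-k^2)$ for one transverse helicity and vanishes for the other. The $C_R$ term feeds the opposite helicity, so the two do not interfere. Longitudinal pairs and exchange interference give no logarithm.

With $x=k^2/m_B^2$ and $y=q^2/m_B^2$, the angular average of the squared amplitude is

$$\tfrac{64}{9}G_F^4f_B^2m_B^4\,g_L^2|(C_L)_{\alpha\beta}|^2\,\frac{x(1-x)^2}{y}.$$

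In this region $\lambda^{1/2}=1-x$, and $\int_0^1x(1-x)^3dx=\frac1{20}$. Summing over $\alpha$, $\beta$ and the three flavours of the $Z$ pair gives

$$
\Gamma_{\log}=\frac{G_F^4f_B^2m_B^7}{3840\,\pi^5}\big(g_L^2\|C_L\|^2+g_R^2\|C_R\|^2\big)\ln\frac{m_B^2}{s_0}. \tag{23}
$$

## 4 Results And Discussions

We use $s_W^2=0.231$, $m_K=497.6$ MeV, $F_\pi=92.1$ MeV and $F_K=110.1$ MeV. These give

$$\Gamma_c=1.285\times10^{-32}\ {\rm GeV},\qquad\Gamma_a=2.63\times10^{-33}\ {\rm GeV}.$$

For $s\to d$ we take $\ell=(-3.7+1.1i)\times10^{-6}$, which corresponds to ${\rm Br}(K^+\to\pi^+\nu\bar\nu)=8.0\times10^{-11}$. For $B_s$ and $B_d$ we take $|\ell|=3.2\times10^{-4}$ and $6.8\times10^{-5}$, with $f_B=230$ and $190$ MeV. The two-body rates assume $\sum m_i^2=2.6\times10^{-3}\ {\rm eV}^2$, with $n=1$ for Dirac and $n=2$ for Majorana neutrinos.

NA62 finds ${\rm Br}(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ [15]. At two standard deviations, $b\le7.5\times10^{-11}$. The Belle limits ${\rm Br}(B^0\to K^{*0}\nu\bar\nu)<1.8\times10^{-5}$ and ${\rm Br}(B^+\to\pi^+\nu\bar\nu)<1.4\times10^{-5}$ [16], with the SM rates of [14, 17], give $r_{K^*}<2.0$ and $r_\pi<117$. These limits assume SM-like spectra.

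| Mode | SM, this work | SM, Ref. [3] | Upper bound on enhancement | Enhancement in Ref. [2] |
|---|---|---|---|---|
| $K_L\to\pi^0\nu\bar\nu$ | $2.8\times10^{-11}$ | | $21$ | $10^2$ |
| $K_L\to4\nu$ | $5.4\times10^{-26}$ | $2.72\times10^{-22}$ | $11$ | |
| $K_S\to4\nu$ | $5.8\times10^{-28}$ | $5.62\times10^{-25}$ | $1.8$ | |
| $K_L\to\nu\bar\nu$ | $7.2n\times10^{-28}$ | | $19$ | $10$ |
| $K_S\to\nu\bar\nu$ | $1.1n\times10^{-31}$ | | $98$ | $10$ |
| $B_s\to\nu\bar\nu$ | $1.9n\times10^{-27}$ | | $7.2$ | $10^2$ |
| $B_d\to\nu\bar\nu$ | $5.7n\times10^{-29}$ | | $430$ | $10^4$ |

*Table 1: Branching fractions and bounds on their enhancement. The $K_L\to\pi^0\nu\bar\nu$ and $B_s$ bounds allow both squark chiralities at once. The others allow either one.*

The semileptonic entry is the known Grossman–Nir bound [10], $b_Y\le b$. It already excludes an enhancement of $10^2$.

For the four-neutrino kaon decays, Eq. (15) gives in the SM

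$$\Gamma_L=(3.7+3.2)\times10^{-43}\ {\rm GeV},\qquad\Gamma_S=(42.2+0.3)\times10^{-43}\ {\rm GeV}.$$

In each bracket the contact term comes first. The anomaly alone would miss half of the $K_L$ width and almost all of the $K_S$ width. For $K_L$ the contact term violates CP and is proportional to ${\rm Br}(K_L\to\pi^0\nu\bar\nu)$.

Adding (17) to its $K_S$ counterpart gives a relation free of CKM input, valid for any $\tilde d_R$ couplings:

$$
3.8\times10^{-32}\ {\rm GeV}\le\frac{\Gamma_L+\Gamma_S}{{\rm Br}(K^+\to\pi^+\nu\bar\nu)}\le6.2\times10^{-32}\ {\rm GeV}. \tag{24}
$$

The SM lies at the upper end.

Equation (15) and the bounds derived from it hold at the first non-vanishing chiral order. The neglected terms have the following estimated sizes in the amplitude.

- Higher chiral orders are suppressed by $m_K^2/(1\ {\rm GeV})^2$ or $1/N_c$. We allow $30\%$ for them, or about a factor of two in the widths.
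- The nonleptonic weak interaction with two $Z$ exchanges enters at $G_8F_\pi^2/|\ell|\approx2\%$, where $G_8\approx9\times10^{-6}\ {\rm GeV}^{-2}$.
- Flavour-diagonal squark exchange can disturb the cancellation in step (b), by about $0.04\,|\lambda'|^2({\rm TeV}/m_{\tilde d})^2$.

None of these comes close to the difference from [3]. Reproducing the $K_S$ width found there would require $F_K-F_\pi\approx560$ MeV in place of $18$ MeV. The wave-function model of [3] is not constrained by chiral symmetry, but we have not traced the discrepancy to a single step of that calculation. The qualitative conclusion of [3] survives: for the neutrino masses used here, the $4\nu$ mode of $K_L$ exceeds the $2\nu$ mode by a factor of about $75/n$.

Adding the bounds (7) and (19), exchange of squarks of either one chirality gives, at this order,

$$
{\rm Br}(K_L\to2\nu,4\nu)\le6.4\times10^{-25},\qquad{\rm Br}(K_S\to2\nu,4\nu)\le1.1\times10^{-27}. \tag{25}
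$$

The four-neutrino part of each bound is optimal given the dineutrino data. Meson mixing and charged-lepton modes can only lower it. The two-body kaon entries in Table 1 exceed those of [2], but these modes supply less than $5\%$ of (25).

For beauty mesons, (21) lowers the enhancements of [2] by more than an order of magnitude while allowing lepton flavour violation. Part of the gain for $B_d$ comes from the stronger experimental limit.

With ${\rm Br}(B_s\to\phi\nu\bar\nu)=9.9\times10^{-6}\,r_\phi$ [18] and ${\rm Br}(\phi\to\nu\bar\nu)=1.67\times10^{-11}$ [4], the pole term (22) is $1.7\times10^{-16}\,r_\phi$. In the flavour $SU(3)$ limit $r_\phi=r_{K^*}$, so R-parity violation can at most double it. In the SM, (23) gives branching fractions of $1.4\times10^{-17}$ for $B_s$ and $3.7\times10^{-19}$ for $B_d$, each multiplied by a logarithm of about $2.5$.

These numbers suggest totals near $2\times10^{-16}$ for $B_s$ and $10^{-18}$ for $B_d$, against $5.5\times10^{-15}$ and $1.5\times10^{-16}$ in [3]. Unlike (15), the totals are only estimates, because we have not computed the broad resonances or the non-logarithmic continuum.

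To summarize, the dominant neutrino decays of $K_L$ and $K_S$ are fixed at leading order by the anomaly, by $F_K-F_\pi$ and by the dineutrino couplings. Their SM rates are at least three orders of magnitude below the accepted values. Lepton-number-conserving exchange of squarks of one chirality raises the $K_L$ rate by at most about one order of magnitude, and the $K_S$ rate by about a factor of two. An observed invisible kaon decay would therefore require a different mechanism.
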